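\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\TS}{\mathsf{T\!S}}
\newcommand{\eTS}{\mathsf{e}{:}\!\mathsf{T\!S}}
\newcommand{\hTS}{\mathsf{h}{:}\!\mathsf{T\!S}}
\newcommand{\pTS}{\mathsf{p}{:}\!\mathsf{T\!S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Products of $H$-closed topological semilattices]{A Tychonoff theorem for $H$-closed and\\ absolutely $H$-closed topological semilattices}
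\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff topological semilattice is called {\em $H$-closed} (resp. {\em absolutely $H$-closed\/}) if its image under every isomorphic topological embedding (resp. continuous homomorphism) into a Hausdorff topological semigroup is closed. We prove that both properties are preserved by arbitrary Tychonoff products. For semilattices with uniformly continuous multiplication, both are shown to be equivalent to chain-compactness. In general they are independent of the completeness condition that characterizes them for chains. In particular, we construct an absolutely $H$-closed topological semilattice without a smallest element.
\end{abstract}

\maketitle

\section{Introduction}

Completeness usually survives the passage to products, even when it is defined externally. By Raikov's theorem \cite{Raikov}, a topological group is closed in every Hausdorff topological group containing it exactly when it is complete in its two-sided uniformity, so the class of such groups is productive. Chevalley and Frink \cite{CF} proved that products of $H$-closed spaces are $H$-closed. Dikranjan and Uspenskij \cite{DU} proved the product theorem for topological groups all of whose continuous homomorphic images are complete. In this paper we establish the corresponding theorems for topological semilattices.

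A {\em semilattice} is a non-empty commutative semigroup of idempotents. It is ordered by the relation $x\le y$ iff $xy=x$. For a subset $A$ of a semilattice, ${\uparrow}A$ (resp. ${\downarrow}A$) is the set of points lying above (resp. below) some point of $A$. A {\em semigroup topology} is a topology making the multiplication jointly continuous. A {\em topological semigroup} (resp. {\em semilattice}) is a semigroup (resp. semilattice) with a {\em Hausdorff} semigroup topology. Non-Hausdorff semigroup topologies will appear only as auxiliary tools.

Let $\TS$ be the class of topological semigroups. Following Banakh and Bardyla \cite{BB}, we say that a topological semigroup $X$ is
\begin{itemize}
\item {\em $\eTS$-closed} (or {\em $H$-closed\/}) if every isomorphic topological embedding $X\to Y\in\TS$ has closed image;
\item {\em $\hTS$-closed} (or {\em absolutely $H$-closed\/}) if every continuous homomorphism $X\to Y\in\TS$ has closed image;
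\item {\em $\pTS$-closed} if all closed subsemigroups of $X$ are $\hTS$-closed.
\end{itemize}
The closure of a subsemilattice in a topological semigroup is a semilattice. So, for a semilattice $X$ it is enough to consider topological semilattices $Y$.

The first two notions are due to Stepp \cite{Stepp69,Stepp75}, who showed that a discrete semilattice is $\hTS$-closed precisely when its chains are finite. Gutik and Repov\v s \cite{GR} proved that for a linearly ordered topological semilattice $X$ each of the two notions is equivalent to the condition
\begin{itemize}
\item[(GR)] every non-empty chain $C\subset X$ has $\inf C\in\overline{{\uparrow}C}$ and $\sup C\in\overline{{\downarrow}C}$.
\end{itemize}
Bardyla and Gutik \cite{BG} showed that the two notions differ in general. Chuchman and Gutik \cite{CG} proved that an $\eTS$-closed topological semilattice has a smallest element under additional assumptions, for instance local compactness.

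The third notion is well understood. By \cite[Theorem 3.1]{BB}, a topological semilattice is $\pTS$-closed if and only if it is {\em chain-compact}, that is, all its closed chains are compact. Osipov and Kazachenko \cite{OK} have recently shown that chain-compact topological semilattices have closed images even in Hausdorff semitopological semilattices. Further conditions of completeness type that guarantee closed images were found in \cite{BBc}.

Our main result needs no assumption on the order or on the topology.

\begin{theorem}\label{t:main}
The Tychonoff product of any family of topological semilattices is $\hTS$-closed \textup{(}resp. $\eTS$-closed\textup{)} if and only if every factor is $\hTS$-closed \textup{(}resp. $\eTS$-closed\textup{)}.
\end{theorem}

The two halves of this statement are Theorems~\ref{t:h} and \ref{t:e}. To our knowledge, they are new already for two factors. For commutative semigroups the first half is false, even for the product of a discrete semilattice and a two-element semigroup (Remark~\ref{r:null}).

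One would like to derive Theorem~\ref{t:main} from a description of closedness in terms of chains. We give such a description for {\em uniformizable} semilattices, that is, those whose topology is generated by pseudometrics $\rho$ satisfying $\rho(xz,yz)\le\rho(x,y)$ (Theorem~\ref{t:unif}). In general, however, condition (GR) is not necessary for $\hTS$-closedness and is not sufficient for $\eTS$-closedness (Examples~\ref{ex:zero} and \ref{ex:GR}). The first of these examples has no smallest element, so the additional assumptions of Chuchman and Gutik cannot be dropped. We do not obtain an inner characterization of all $\hTS$-closed semilattices.

Diagram 1 collects these relations for a topological semilattice $X$.
{\small
$$
\xymatrix@C=20pt{
\mbox{chain-compact}\ar@{<=>}[r]\ar@{=>}[d]&
\mbox{$\pTS$-closed}\ar@{=>}[r]&
\mbox{$\hTS$-closed}\ar@{=>}[r]\ar@{<=>}[d]&
\mbox{$\eTS$-closed}\ar@{<=>}[d]\ar@/_22pt/[lll]_{\mbox{\tiny\it uniformizable}}\\
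\mbox{(GR)}\ar[rru]_{\mbox{\tiny\it linear}}&&
\mbox{all $X^\kappa$ are $\hTS$-closed}&
\mbox{all $X^\kappa$ are $\eTS$-closed}
}
$$
}
\centerline{Diagram 1}
\smallskip

The difficulty in Theorem~\ref{t:main} is that a net $h(x_i,t_i)$ may converge in $Y$ while none of the nets $h(x_i,t)$ and $h(x,t_i)$ does. The closedness of the factors then cannot be applied in $Y$. We therefore construct new semigroup topologies in which one coordinate can be frozen without changing the limit. The closedness of one factor is used to prove that the new topology is Hausdorff, and only then is the closedness of the other factor applied. For infinite products a transfinite recursion compensates for the absence of smallest elements.

\section{Characterizing $\hTS$-closed topological semilattices}

In this section we describe $\hTS$-closedness by means of filters and show that it is stable under adding a convergent parameter.

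The neighborhood filter of a point $x$ is denoted by $\N(x)$. We shall often use the fact that the order of a topological semilattice $Y$ is closed in $Y\times Y$. For a map $f$ and a filter $\F$ on its domain, $f(\F)$ is the filter $\{A:f^{-1}(A)\in\F\}$. Two families of sets {\em mesh} if each member of one meets each member of the other.

A filter $\F$ on a semilattice is called {\em multiplicative} if every $F\in\F$ contains $EE$ for some $E\in\F$. Note that $E\subset EE$. Neighborhood filters in topological semilattices are multiplicative. Homomorphic images of multiplicative filters are multiplicative, and so are their preimages when these are proper filters. By Zorn's Lemma, every multiplicative filter is contained in a maximal multiplicative filter. These filters are modelled on those used for groups by Dikranjan and Uspenskij \cite{DU}. Countably generated ones occur in the proof of \cite[Theorem 2.1]{BB}.

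\begin{definition}
A point $a$ of a topological semilattice $X$ is an {\em absolute limit} of a filter $\F$ on $X$ if $\lim h(\F)=h(a)$ for every continuous homomorphism $h:X\to Y$ to a topological semilattice such that the filter $h(\F)$ converges.
\end{definition}

An absolute limit need not be a limit and need not be unique.

\begin{theorem}\label{t:char}
For a topological semilattice $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $\hTS$-closed;
\item every maximal multiplicative filter on $X$ has an absolute limit;
\item for any topological semilattices $T,Y$ and any continuous homomorphism $h:X\times T\to Y$, the set $\{(h(x,t),t):x\in X,\;t\in T\}$ is closed in $Y\times T$.
\end{enumerate}
\end{theorem}

The proof is preceded by four lemmas, which will also be used later.

\begin{lemma}\label{l:max}
Let $\F$ be a maximal multiplicative filter on a topological semilattice $X$. Then $\F$ converges to each of its cluster points. For every homomorphism $f$ from $X$ to a semilattice, $f(\F)$ is a maximal multiplicative filter.
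\end{lemma}

\begin{proof}
If a multiplicative filter $\G$ meshes with $\F$, then $\F\cup\G$ generates a multiplicative filter, and hence $\G\subset\F$. Taking $\G=\N(x)$ for a cluster point $x$ gives the first assertion. If $\mathcal H\supset f(\F)$ is a multiplicative filter, then the sets $f^{-1}(H)$, $H\in\mathcal H$, generate a multiplicative filter that meshes with $\F$. So these sets belong to $\F$, and $\mathcal H=f(\F)$.
\end{proof}

\begin{lemma}\label{l:red}
Let $S$ be a subset of a topological semilattice and let $y,y'\in\bar S$. If $ys=y's$ for all $s\in S$, then $y=y'$.
\end{lemma}

\begin{proof}
By continuity, $ys=y's$ for all $s\in\bar S$. Hence $y=yy=y'y=y'y'=y'$.
\end{proof}

The next lemma contains the first of our two changes of topology.

\begin{lemma}\label{l:sigma}
Let $X,T,Y$ be topological semilattices, $h:X\times T\to Y$ a continuous homomorphism, and $c\in T$. Put $g(x)=h(x,c)$ for $x\in X$. The subsemilattice $Z={\downarrow}g(X)$ of $Y$ admits a Hausdorff semigroup topology $\sigma$ such that
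\begin{enumerate}
\item $g:X\to(Z,\sigma)$ is continuous, and it is a topological embedding if $h$ is;
\item if $(x_i,t_i)$ is a net with $t_i\to c$ in $T$ and $h(x_i,t_i)\to z$ in $Y$, then $g(ex_i)\to z\,g(e)$ in $(Z,\sigma)$ for every $e\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in Z$ and $t\in{\downarrow}c$ put $s*t=s\,h(x,t)$, where $x\in X$ is any point with $s\le g(x)$. If also $s\le g(x')$, then
$$s\,h(x,t)=s\,h(x',c)\,h(x,t)=s\,h(xx',t).$$
The last expression is symmetric in $x$ and $x'$, so $s*t$ is well defined. Moreover,
$$s*c=s,\qquad g(x)*t=h(x,t),\qquad (s*t)(s'*t')=(ss')*(tt').$$
Let $\sigma$ be generated by the subbase consisting of the sets
$$[V,W]=\{s\in Z: s*t\in W\mbox{ for some }t\in V\},$$
where $V$ is open in ${\downarrow}c$ and $W$ is open in $Y$.

To see that the multiplication is continuous, let $ss'\in[V,W]$ and pick $t\in V$ with $(s*t)(s'*t)=(ss')*t\in W$. There are open sets $V'\ni t$, $W_1\ni s*t$ and $W_2\ni s'*t$ with $V'V'\subset V$ and $W_1W_2\subset W$. Then $[V',W_1]$ and $[V',W_2]$ are neighborhoods of $s$ and $s'$ whose product lies in $[V,W]$.

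To see that $\sigma$ is Hausdorff, take $s,s'\in Z$ with $s\not\le s'$ and choose $x\in X$ with $s\le g(x)$. Since $s\,h(x,c)=s\not\le s'$, there are open sets $W\ni s$, $W'\ni s'$ and $V\ni c$ such that $w\,h(x,t)\not\le w'$ for all $w\in W$, $w'\in W'$ and $t\in V$. Suppose that $r\in[V,W]\cap[V,W']$. Then $r*t\in W$ and $r*t'\in W'$ for some $t,t'\in V$. Choosing $u\in X$ with $r\le g(u)$, we get
$$(r*t)\,h(x,t')=r\,h(ux,tt')\le r\,h(u,t')=r*t',$$
a contradiction. So $[V,W]$ and $[V,W']$ are disjoint neighborhoods of $s$ and $s'$.
\smallskip

1. The set $g^{-1}([V,W])=\bigcup_{t\in V}\{x\in X:h(x,t)\in W\}$ is open, so $g$ is continuous. If $h$ is an embedding, then $g$ is injective, and for each open set $U\subset X$ there is an open set $W\subset Y$ with $h^{-1}(W)=U\times T$. Then $U=g^{-1}([{\downarrow}c,W])$.
\smallskip

2. Let $z\,g(e)\in[V,W]$. Then $z\,h(e,t)=(z\,g(e))*t\in W$ for some $t\in V$. The points $tt_i\in{\downarrow}c$ converge to $tc=t$, and
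$$g(ex_i)*(tt_i)=h(x_i,t_i)\,h(e,t)\to z\,h(e,t).$$
Hence $g(ex_i)\in[V,W]$ eventually.
\end{proof}

\begin{lemma}\label{l:par}
Let $X,T,Y$ be topological semilattices and let $a$ be an absolute limit of a maximal multiplicative filter $\F$ on $X$.
\begin{enumerate}
\item Let $h:X\times T\to Y$ be a continuous homomorphism and $c\in T$. If $z\in\overline{h(F\times V)}$ for all $F\in\F$ and $V\in\N(c)$, then $z=h(a,c)$.
\item Let $f:X\to Y$ be a continuous homomorphism and $y\in Y$. If ${\uparrow}O\in f(\F)$ for all $O\in\N(y)$, then $y\le f(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose a net $(x_i,t_i)$ such that $t_i\to c$, $h(x_i,t_i)\to z$, and each member of $\F$ eventually contains $x_i$. Let $g$ and $(Z,\sigma)$ be as in Lemma~\ref{l:sigma}, and let $e\in X$. Then $z\,g(e)$ is a cluster point of the image of $\F$ under the continuous homomorphism $X\to(Z,\sigma)$, $x\mapsto g(ex)$. By Lemma~\ref{l:max} it is the limit of this image. Therefore $z\,g(e)=g(ea)$.

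For any $t\in T$, passing to the limit in the inequality $h(x_i,t_i)\,h(e,t)\le h(e,t_i)$ gives $z\,h(e,t)\le g(e)$. Consequently,
$$z\,h(e,t)=z\,g(e)\,h(e,t)=g(ea)\,h(e,t)=h(a,c)\,h(e,t)$$
for all $(e,t)\in X\times T$. By Lemma~\ref{l:red}, $z=h(a,c)$.
\smallskip

2. For any $F\in\F$ and $O\in\N(y)$ there are $x\in F$ and $o\in O$ with $f(x)o=o$. Hence $y\in\overline{f(F)V}$ for all $F\in\F$ and $V\in\N(y)$. The first statement, applied to the homomorphism $X\times Y\to Y$, $(x,t)\mapsto f(x)t$, gives $y=f(a)y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
$(1)\Ra(2)$ Suppose that a filter $\F$ has no absolute limit. For each $a\in X$ choose a continuous homomorphism $h_a:X\to Y_a$ such that $h_a(\F)$ converges to a point $y_a\ne h_a(a)$. Let $h:X\to\prod_{a\in X}Y_a$ be the diagonal product of these homomorphisms. Then $(y_a)_{a\in X}\in\overline{h(X)}\setminus h(X)$.
\smallskip

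$(2)\Ra(3)$ Let $(z,c)$ lie in the closure of the set in question. The projections to $X$ of the sets $h^{-1}(W)\cap(X\times V)$, where $W\in\N(z)$ and $V\in\N(c)$, generate a multiplicative filter. Enlarge it to a maximal one and let $a$ be an absolute limit of the latter. By Lemma~\ref{l:par}(1), $z=h(a,c)$.
\smallskip

$(3)\Ra(1)$ Take a singleton for $T$.
\end{proof}

\section{Closedness of finite products}

By Theorem~\ref{t:char} and Lemma~\ref{l:max}, the following theorem implies that the product of two $\hTS$-closed topological semilattices is $\hTS$-closed.

\begin{theorem}\label{t:two}
Let $\F$ be a maximal multiplicative filter on the product $X_1\times X_2$ of two topological semilattices. If $a_1$ and $a_2$ are absolute limits of its projections $\F_1$ and $\F_2$, then $(a_1,a_2)$ is an absolute limit of $\F$.
\end{theorem}

Here neither projection has to converge, so a second change of topology is needed. For subsets $B,W$ of a semilattice $Y$ put
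$$B^{-1}W=\{s\in Y:sb\in W\mbox{ for some }b\in B\}.$$
These sets imitate the sets $U^{-1}U$, which turn a semigroup topology on an Abelian group into a weaker group topology.

\begin{lemma}\label{l:tau}
Let $Y$ be a topological semilattice with a largest element $1$, and let $z\in Y$. Let $\B$ be a multiplicative filter on $Y$ such that ${\uparrow}O\in\B$ for all $O\in\N(z)$. Then $Y$ admits a semigroup topology $\tau$, contained in the original one, such that
\begin{enumerate}
\item every open subset of $Y\setminus{\downarrow}z$ belongs to $\tau$;
\item for every $w\in{\downarrow}z$ the sets $W\cup B^{-1}W$, where $W\in\N(w)$ and $B\in\B$, form a base of $\tau$-neighborhoods of $w$;
\item distinct points of ${\downarrow}z$ have disjoint $\tau$-neighborhoods.
\end{enumerate}
\end{lemma}

Here and below, open sets, closures and the filters $\N(\cdot)$ refer to the original topology unless $\tau$ is mentioned.

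\begin{proof}
Let $\tau$ consist of the open sets $G\subset Y$ such that for every $w\in G\cap{\downarrow}z$ there are $W\in\N(w)$ and $B\in\B$ with $B^{-1}W\subset G$. This is a topology satisfying (1). Write $B_1=B\cup\{1\}$, so that $B_1^{-1}W=W\cup B^{-1}W$.

We claim that for every open set $W$ and every $B\in\B$ the set $B_1^{-1}W$ is a $\tau$-neighborhood of each point of $W$. Put
$$D=\{d\in Y:dA_1\subset B_1\mbox{ for some }A\in\B\}.$$
Then $1\in D\subset B_1$, so the open set $G=D^{-1}W$ satisfies $W\subset G\subset B_1^{-1}W$. Let $s\in G$, say $sd\in W$ where $dA_1\subset B_1$ and $A\in\B$. Choose $E\in\B$ with $EE\subset A$ and $W'\in\N(s)$ with $W'd\subset W$. Since $dEE_1\subset dA\subset B_1$, we have $dE\subset D$, and hence $E^{-1}W'\subset G$. Thus $G\in\tau$, which proves the claim and property (2).

The set ${\downarrow}z$ is closed. So, by (1), the multiplication is $\tau$-continuous at every pair of points outside ${\downarrow}z$. If one of the points $s,s'$ lies in ${\downarrow}z$, then so does $ss'$. Given $W\in\N(ss')$ and $B\in\B$, choose open sets $V\ni s$, $V'\ni s'$ and a set $A\in\B$ with $VV'\subset W$ and $AA\subset B$. Then $A_1^{-1}V$ and $A_1^{-1}V'$ are $\tau$-neighborhoods of $s$ and $s'$ whose product lies in $B_1^{-1}W$. Hence $\tau$ is a semigroup topology.

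To prove (3), take $w,w'\in{\downarrow}z$ with $w\not\le w'$. Since $wz=w$, there are $W\in\N(w)$, $W'\in\N(w')$ and $O\in\N(z)$ such that no point of $WO$ lies below a point of $W'$. The set $B={\uparrow}O$ belongs to $\B$ and contains $1$. Suppose that $sb\in W$ and $sb'\in W'$ for some $s\in Y$ and $b,b'\in B$. Choosing $o\in O$ with $o\le b'$, we obtain $sbo\le sb'$, which is impossible. So $B^{-1}W$ and $B^{-1}W'$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Put $a=(a_1,a_2)$. Let $h:X_1\times X_2\to Y$ be a continuous homomorphism such that $h(\F)$ converges to a point $y$. By Lemma~\ref{l:red}, it suffices to prove that $y\,h(e)=h(ea)$ for every $e=(e_1,e_2)$. Replace $Y$ by ${\downarrow}h(e)$, the map $h$ by $x\mapsto h(ex)$, and $y$ by $y\,h(e)$. After that $h(e)$ is the largest element of $Y$, and we have to prove that $y=h(a)$.

Put $h_1(x_1)=h(x_1,e_2)$ and $h_2(x_2)=h(e_1,x_2)$. Then
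$$h(x_1,x_2)=h_1(x_1)h_2(x_2)\le h_2(x_2).$$
So the multiplicative filter $\B=h_2(\F_2)$ contains ${\uparrow}O$ for every $O\in\N(y)$. By Lemma~\ref{l:par}(2), the point $y$ belongs to the subsemilattice $Z={\downarrow}h_2(a_2)$. Let $\tau$ be the topology given by Lemma~\ref{l:tau} for the filter $\B$ and the point $y$.

We claim that $\tau$ is Hausdorff on $Z$. By Lemma~\ref{l:tau}(1,3), it is enough to separate a point $w\in{\downarrow}y$ from a point $s\in Z\setminus{\downarrow}y$. Suppose that this is impossible. Then every $V\in\N(s)$ meets $W\cup B^{-1}W$ for all $W\in\N(w)$ and $B\in\B$. Sufficiently small neighborhoods $V$ and $W$ are disjoint, so $V$ always meets $B^{-1}W$. This means that
$$w\in\overline{h_2(F)V}\quad\mbox{for all $F\in\F_2$ and $V\in\N(s)$.}$$
Lemma~\ref{l:par}(1), applied to the homomorphism $X_2\times Y\to Y$, $(x,t)\mapsto h_2(x)t$, yields $w=h_2(a_2)s=s$. This contradiction proves the claim.

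Now consider the continuous homomorphism $g:X_1\to(Z,\tau)$, $g(x)=h_1(x)h_2(a_2)$. Let $W\in\N(y)$ and $B\in\B$. Since $y\,h_2(a_2)=y$, the set
$$\{(x_1,x_2):h(x_1,x_2)h_2(a_2)\in W\mbox{ and }h_2(x_2)\in B\}$$
belongs to $\F$. Each of its points satisfies $g(x_1)h_2(x_2)\in W$, and hence $g(x_1)\in B^{-1}W$. So $g(\F_1)$ converges to $y$ in $(Z,\tau)$. As $a_1$ is an absolute limit of $\F_1$, we conclude that $y=g(a_1)=h(a)$.
\end{proof}

\begin{remark}\label{r:null}
Idempotency is essential. Let $X=\{0\}\cup\{e_n\}_{n\in\w}$ be the discrete semilattice in which the product of any two distinct elements is $0$. Its chains are finite, so it is $\hTS$-closed. Let $T=\{0,t\}$ and $Y=\mathbb R$ carry the zero multiplication. The map $X\times T\to Y$ that sends $(e_n,t)$ to $1+2^{-n}$ and all other points to $0$ is a continuous homomorphism with non-closed image.
\end{remark}

\section{Closedness of infinite products}

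In this section we prove the first half of Theorem~\ref{t:main}.

\begin{theorem}\label{t:h}
A Tychonoff product of topological semilattices is $\hTS$-closed if and only if every factor is $\hTS$-closed.
\end{theorem}

If all factors had smallest elements, we could reach a finite subproduct by multiplying the remaining coordinates by these elements. Example~\ref{ex:zero} shows that they need not exist. The next two lemmas provide a substitute: after a suitable multiplication, the remaining coordinates can be made convergent. They require only the $\eTS$-closedness of the factors.

\begin{lemma}\label{l:one}
Let $g:X\to Y$ be a continuous homomorphism from an $\eTS$-closed topological semilattice to a topological semilattice with a largest element. Let $\B$ be a multiplicative filter on $Y$ and let $z\in\bigcap_{B\in\B}\overline{g(X)B}$. If $g(X)\cap{\downarrow}z=\emptyset$, then there are $u,c\in X$ such that $z\,g(u)\in\overline{g(U)B}$ for all $U\in\N(c)$ and $B\in\B$.
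\end{lemma}

\begin{proof}
If $g(x)b\in O$, then $b\in{\uparrow}O$. So $z$ lies in the closure of $g(X)(B\cap{\uparrow}O)$ for all $B\in\B$ and $O\in\N(z)$. The sets $B\cap{\uparrow}O$ generate a multiplicative filter containing $\B$. Replacing $\B$ by this filter, we can apply Lemma~\ref{l:tau} and obtain a topology $\tau$ on $Y$.

Adjoin a new smallest element $0$ to $X$. Topologize $X^0=X\cup\{0\}$ so that $X$ is an open subspace and $X^0$ is the only neighborhood of $0$. This is a semigroup topology. Consider the subsemilattice
$$E=\{(x,g(x)):x\in X\}\cup\{(0,z\,g(u)):u\in X\}$$
of $X^0\times(Y,\tau)$. The map $x\mapsto(x,g(x))$ is an isomorphic topological embedding of $X$ into $E$. Its image is dense. Indeed, given $u\in X$, $W\in\N(z\,g(u))$ and $B\in\B$, we can find $x\in X$ and $b\in B$ with $g(x)b\,g(u)\in W$, and then $g(xu)\in B^{-1}W$.

Since $X$ is $\eTS$-closed, the space $E$ cannot be Hausdorff. Distinct points of the form $(x,g(x))$ are separated by the first coordinate. Distinct points of the form $(0,w)$ are separated by Lemma~\ref{l:tau}(3). Hence there are $c,u\in X$ such that $(c,g(c))$ and $(0,w)$, where $w=z\,g(u)$, have no disjoint neighborhoods.

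It follows that $g(U)$ meets $W\cup B^{-1}W$ for all $U\in\N(c)$, $W\in\N(w)$ and $B\in\B$. Since $g(c)\notin{\downarrow}z$, we have $g(c)\ne w$, so $g(U)\cap W=\emptyset$ for all sufficiently small $U$ and $W$. Therefore $g(U)B$ always meets $W$.
\end{proof}

\begin{lemma}\label{l:many}
Let $P$ be a Tychonoff product of $\eTS$-closed topological semilattices, and let $\F$ be a multiplicative filter on a topological semilattice $T$. Let $h:T\times P\to Y$ be a continuous homomorphism to a topological semilattice, and let $(e,p)\in T\times P$ be a point such that $h(e,p)$ is the largest element of $Y$. Then every $y\in\bigcap_{F\in\F}\overline{h(F\times P)}$ satisfies one of the following conditions:
\begin{enumerate}
\item $h(e,c)\le y$ for some $c\in P$;
\item there are $u,c\in P$ such that $y\,h(e,u)\in\overline{h(F\times V)}$ for all $F\in\F$ and $V\in\N(c)$.
\end{enumerate}
\end{lemma}

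\begin{proof}
Assume that (1) fails, and write $P=\prod_{\alpha<\lambda}X_\alpha$ for an ordinal $\lambda$. For $x\in P$ and $s\in X_\beta$ let $x[\beta,s]$ be obtained from $x$ by replacing its $\beta$th coordinate by $s$. The continuous homomorphisms
$$g_\beta(s)=h(e,p[\beta,s])\quad\mbox{and}\quad f_\beta(t,x)=h(t,x[\beta,p_\beta])$$
satisfy
\begin{equation}\label{eq:split}
g_\beta(s)f_\beta(t,x)=h(e,p)\,h(t,x[\beta,s])=h(t,x[\beta,s]).
\end{equation}

We shall choose points $u_\alpha,c_\alpha\in X_\alpha$ by transfinite recursion. Suppose that they have been chosen for all $\alpha<\beta$, where $\beta\le\lambda$. Let $u^\beta\in P$ have coordinates $u_\alpha$ for $\alpha<\beta$ and $p_\alpha$ for $\alpha\ge\beta$, and put $z_\beta=y\,h(e,u^\beta)$. Let $\G_\beta$ be the multiplicative filter on $T\times P$ generated by the sets $F\times P$ with $F\in\F$ and the sets $T\times\pr_\alpha^{-1}(U)$ with $\alpha<\beta$ and $U\in\N(c_\alpha)$. Finite intersections of these sets will be called {\em basic}. The recursion will preserve the condition
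\begin{itemize}
\item[$(*_\beta)$] $z_\beta\in\overline{h(G)}$ for every $G\in\G_\beta$.
\end{itemize}
Since $z_0=y$, condition $(*_0)$ holds.

Let $\beta\le\lambda$ be a limit ordinal and let $G\in\G_\beta$. For all sufficiently large $\gamma<\beta$ we have $G\in\G_\gamma$, and hence $z_\gamma\in\overline{h(G)}$. The net $(u^\gamma)_{\gamma<\beta}$ converges to $u^\beta$, so $z_\gamma\to z_\beta$. This proves $(*_\beta)$.

Now assume that $(*_\beta)$ holds for some $\beta<\lambda$. By \eqref{eq:split}, $h(G)\subset g_\beta(X_\beta)f_\beta(G)$ for all $G\in\G_\beta$. Also $g_\beta(X_\beta)\cap{\downarrow}z_\beta=\emptyset$, because $z_\beta\le y$ and (1) fails. Lemma~\ref{l:one}, applied to $g_\beta$, the filter $f_\beta(\G_\beta)$ and the point $z_\beta$, provides $u_\beta,c_\beta\in X_\beta$ such that
$$z_\beta\,g_\beta(u_\beta)\in\overline{g_\beta(U)f_\beta(G)}\quad\mbox{for all $U\in\N(c_\beta)$ and $G\in\G_\beta$.}$$
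By \eqref{eq:split}, the point on the left is $z_{\beta+1}$. A basic set $G\in\G_\beta$ does not restrict the coordinate $\beta$, so \eqref{eq:split} also gives
$$g_\beta(U)f_\beta(G)\subset h\big(G\cap(T\times\pr_\beta^{-1}(U))\big).$$
This proves $(*_{\beta+1})$.

Finally, $(*_\lambda)$ is condition (2) for $u=(u_\alpha)_{\alpha<\lambda}$ and $c=(c_\alpha)_{\alpha<\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:h}]
Each factor is a continuous homomorphic image of the product, which proves the ``only if'' part.

Conversely, let $X=\prod_{\alpha\in A}X_\alpha$ have $\hTS$-closed factors, and let $\F$ be a maximal multiplicative filter on $X$. For $S\subset A$ put $X_S=\prod_{\alpha\in S}X_\alpha$, and let $x_S$ and $\F_S$ be the projections to $X_S$ of a point $x$ and of the filter $\F$. By Lemma~\ref{l:max} and Theorem~\ref{t:char}, each filter $\pr_\alpha(\F)$ has an absolute limit $a_\alpha$. Put $a=(a_\alpha)_{\alpha\in A}$. By Theorem~\ref{t:two} and induction, $a_S$ is an absolute limit of $\F_S$ for every finite set $S\subset A$. By Theorem~\ref{t:char}, it remains to show that $a$ is an absolute limit of $\F$.

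Let $h:X\to Y$ be a continuous homomorphism such that $h(\F)$ converges to a point $y$. As in the proof of Theorem~\ref{t:two}, we may assume that $h(e)$ is the largest element of $Y$ for some $e\in X$. Then $h(x)=h(ex)$ for all $x\in X$. Fix a finite set $S\subset A$ and write $X=X_S\times P$ and $e=(e_S,p)$.

Since $h(x)\le h(x_S,p)$ for all $x\in X$, Lemma~\ref{l:par}(2) applies to the filter $\F_S$ and the homomorphism $h(\cdot,p)$. It gives $y\le h(a_S,p)$.

Next, apply Lemma~\ref{l:many} to $T=X_S$ and the filter $\F_S$. In its first case, $h(a_S,c)\le h(e_S,c)\le y$. In its second case, Lemma~\ref{l:par}(1) gives $h(a_S,c)=y\,h(e_S,u)\le y$. So, there is a point $c^S\in P$ such that
$$h(a_S,c^S)\le y\le h(a_S,e_{A\setminus S}).$$
As $S$ runs over the finite subsets of $A$, both nets $(a_S,c^S)$ and $(a_S,e_{A\setminus S})$ converge to $a$. Hence $h(a)\le y\le h(a)$.
\end{proof}

\section{Closedness of products under embeddings}

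An $\eTS$-closed semilattice can carry filters without absolute limits, so the second half of Theorem~\ref{t:main} needs a separate argument.

\begin{theorem}\label{t:e}
A Tychonoff product of topological semilattices is $\eTS$-closed if and only if every factor is $\eTS$-closed.
\end{theorem}

\begin{proof}
A non-closed embedding of one factor induces a non-closed embedding of the product. This proves the ``only if'' part.

Conversely, let $X=\prod_{\alpha\in A}X_\alpha$ have $\eTS$-closed factors. Assume that $X$ is a topological subsemilattice of a topological semilattice $Y$, and let $y\in\bar X$. Let $\F$ be the trace of $\N(y)$ on $X$, and put $\F_\alpha=\pr_\alpha(\F)$. For a point $x$ and a filter $\G$ we write $x\G$ for the image of $\G$ under multiplication by $x$. We prove in three steps that $y\in X$.
\smallskip

1. {\em For every $e\in X$ the point $ye$ belongs to $X$.}

Fix $\alpha\in A$ and write $X=X_\alpha\times P$ and $e=(e_\alpha,p)$. We first find $t\in P$ with $y\cdot(e_\alpha,t)\in X$. Apply Lemma~\ref{l:many} to $T=X_\alpha$, the filter $\{T\}$, the homomorphism $x\mapsto ex$ from $X$ to the subsemilattice ${\downarrow}e$ of $Y$, and the point $ye$. In its first case $(e_\alpha,pc)\le y$, and we can take $t=pc$.

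In its second case the point $z=y\cdot(e_\alpha,pu)$ lies in the closure of $X_\alpha\times pV$ for every $V\in\N(c)$. So $z$ is the limit of a net $(x_i,t_i)$ in $X_\alpha\times P$ with $t_i\to pc$. Apply Lemma~\ref{l:sigma} to the inclusion $X_\alpha\times P\to Y$ and the point $pc$. It yields a topological semilattice that contains $X_\alpha\times\{pc\}$ as a topologically isomorphic copy of $X_\alpha$, and in which $z\cdot(e_\alpha,pc)$ lies in the closure of this copy. Since $X_\alpha$ is $\eTS$-closed, $z\cdot(e_\alpha,pc)\in X$. So we can take $t=puc$.

In both cases the filter $(e_\alpha,t)\F$ converges in $X$ to $y\cdot(e_\alpha,t)$, so its projection $e_\alpha\F_\alpha$ converges in $X_\alpha$. This holds for all $\alpha$, and hence $e\F$ converges in $X$. Its limit in $Y$ is $ye$, so $ye\in X$.
\smallskip

2. {\em Every filter $\F_\alpha$ has a cluster point.}

By the first step, $\varphi(x)=\lim x\F_\alpha$ is defined for every $x\in X_\alpha$, and $\varphi(s_\alpha)=\pr_\alpha(ys)$ for all $s\in X$. It follows that $\varphi(xx')=\varphi(x)x'$ and $\varphi\circ\varphi=\varphi$. So the formulas $\infty\cdot\infty=\infty$ and $\infty\cdot x=x\cdot\infty=\varphi(x)$ turn $E=X_\alpha\cup\{\infty\}$ into a semilattice.

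For an open set $W\subset Y$ the set $\widetilde W=\pr_\alpha(W\cap X)$ is open in $X_\alpha$. Topologize $E$ so that $X_\alpha$ is an open subspace and the sets $\{\infty\}\cup\widetilde W$ with $y\in W$ form a base at $\infty$. Let $W,W_1,W_2$ be open in $Y$, with $y\in W_1$ and $W_1W_2\subset W$. Then
$$(\{\infty\}\cup\widetilde W_1)\cdot\widetilde W_2\subset\widetilde W.$$
Taking $W\ni y$ and $W_1=W_2$, we see that the multiplication of $E$ is continuous at $(\infty,\infty)$. For $s\in X$ and an open set $O\ni\varphi(s_\alpha)$, we can take $W$ with $W\cap X=\pr_\alpha^{-1}(O)$ and $W_2\ni s$. This gives continuity at $(\infty,s_\alpha)$.

If $\F_\alpha$ had no cluster point, then $E$ would be Hausdorff. This is impossible, because $X_\alpha$ is $\eTS$-closed and dense in $E$.
\smallskip

3. Choose a cluster point $a_\alpha$ of each $\F_\alpha$ and put $a=(a_\alpha)_{\alpha\in A}$. For any $e\in X$ the point $e_\alpha a_\alpha$ is a cluster point of the filter $e_\alpha\F_\alpha$, which converges to $\pr_\alpha(ye)$. Hence $ae=ye$ for all $e\in X$. By Lemma~\ref{l:red}, $y=a\in X$.
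\end{proof}

\section{Characterizing uniformizable $\eTS$-closed semilattices}

Recall that a topological semilattice is {\em uniformizable} if its topology is generated by a family of pseudometrics $\rho$ with $\rho(xz,yz)\le\rho(x,y)$. This class contains the discrete semilattices, the subsemilattices of compact topological semilattices and of normed lattices, and the hyperspaces with the Hausdorff metric and the operation of union.

For discrete semilattices the next theorem is due to Stepp \cite{Stepp75} and to Banakh and Bardyla \cite[Theorem 6.1]{BB}. We adapt the argument of \cite{BB}, with a compactification of Samuel type in place of $\beta X$.

\begin{theorem}\label{t:unif}
For a uniformizable topological semilattice $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is chain-compact;
\item $X$ is $\pTS$-closed;
\item $X$ is $\hTS$-closed;
\item $X$ is $\eTS$-closed.
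\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Ra(2)$ is part of \cite[Theorem 3.1]{BB}, and $(2)\Ra(3)\Ra(4)$ hold by definition.

$(4)\Ra(1)$ Let $C\subset X$ be a closed non-compact chain, and let $\U$ be an ultrafilter on $C$ with no limit in $X$. We may assume that the pseudometrics generating the topology are bounded by $1$. Each of them satisfies $\rho(uu',vv')\le\rho(u,v)+\rho(u',v')$.

Let $L$ be the set of functions $f:X\to[0,1]$ that are $1$-Lipschitz for one of these pseudometrics. Identify $X$ with its image under the evaluation embedding $X\to[0,1]^L$. Let $X^1$ be $X$ with an external unit. For $x\in X^1$ let $x^*\in[0,1]^L$ be the limit of $xc$ as $c$ runs along $\U$. Put $Y=X\cup\{x^*:x\in X^1\}$. Then $X$ is dense in $Y$ and $1^*\notin X$.

We claim that $uu'\to(xx')^*$ whenever $u,u'\in X$ tend to $x^*$ and $(x')^*$, respectively. Fix $\e>0$ and a function $f\in L$ that is $1$-Lipschitz for $\rho$. Choose $A\in\U$ such that $|f(xx'c)-(xx')^*(f)|<\e$ for all $c\in A$. The function $\rho(\cdot,xA)$ belongs to $L$, and the corresponding coordinate of $x^*$ is $0$. So, for $u$ close to $x^*$ there is $c\in A$ with $\rho(u,xc)<\e$. Likewise, for $u'$ close to $(x')^*$ there is $c'\in A$ with $\rho(u',x'c')<\e$. Then $\rho(uu',xx'cc')<2\e$, and $cc'\in A$ because $A$ is a chain. Hence $|f(uu')-(xx')^*(f)|<3\e$, as claimed. The same estimate, with $\rho(u',x')<\e$, shows that $uu'\to(xx')^*$ when $u\to x^*$ and $u'\to x'\in X$.

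Thus the multiplication of $X$ has a limit in $Y$ at every point of $Y\times Y$. Since $Y$ is regular, these limits define a continuous map $Y\times Y\to Y$, see \cite[I.8.5, Theorem 1]{Bourbaki}. By density, it is a semilattice operation. So $X$ is not $\eTS$-closed.
\end{proof}

\section{Non-linear topological semilattices}

In this section we show that both directions of the Gutik--Repov\v s characterization fail for non-linear semilattices. A topological semilattice is called {\em Lawson} if its open subsemilattices form a base.

\begin{example}\label{ex:zero}
There exists a second countable $\hTS$-closed Lawson semilattice containing a countable chain with no lower bound. In particular, it has no smallest element and does not satisfy \textup{(GR)}.
\end{example}

\begin{proof}
Let $X$ consist of all $x\in[0,1]^\w$ whose zero set $\{k:x_k=0\}$ has the form $\{k:k<\nu(x)\}$ for some $\nu(x)\in\w$. This is a semilattice under coordinatewise minimum, and $\nu(xx')=\max\{\nu(x),\nu(x')\}$. Let $d_n$ be the sequence of $n$ zeros followed by ones. The chain $\{d_n\}_{n\in\w}$ has no lower bound in $X$.

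For $x\in X$, $m\ge\nu(x)$ and $\e>0$ put
$$O(x,m,\e)=\{t\in X:\nu(t)\le\nu(x)\mbox{ and }|t_k-x_k|<\e\mbox{ for all $k\in\w$ with }\nu(x)-1\le k\le m\}.$$
If $t\in O(x,m,\e)$, then $O(t,m,\delta)\subset O(x,m,\e)$ for some $\delta>0$. So these sets are open neighborhood bases of a topology. They are subsemilattices, and replacing the intervals $(x_k-\e,x_k+\e)$ by rational ones gives a countable base. The multiplication is continuous, since $O(x,m,\e)\cdot O(x',m,\e)\subset O(xx',m,\e)$. Distinct points $x,x'$ with $\nu(x')\le\nu(x)$ differ in a coordinate $k\ge\nu(x)-1$, so $X$ is Hausdorff.

Let $h:X\to Y$ be a continuous homomorphism to a topological semilattice and let $y\in\overline{h(X)}$. Choose an ultrafilter $\U$ on $X$ such that $h(\U)$ converges to $y$. Let $v\in[0,1]^\w$ be the coordinatewise limit of $\U$. There are two cases.
\smallskip

i) The sequence $v$ has finitely many zeros. Let $n$ be the least number such that $v_k>0$ for all $k\ge n$, and put $x=(0,\dots,0,v_n,v_{n+1},\dots)$. Then $\nu(x)=n$ and $x_k=v_k$ for all $k\ge n-1$. Moreover, $\{t:\nu(t)\le n\}=\{t:t_n>0\}\in\U$. So $\U$ converges to $x$ in $X$, and $y=h(x)$.
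\smallskip

ii) The sequence $v$ has infinitely many zeros. Fix $n$ with $v_n=0$. For $0<\e<1$ let $p_\e$ have the $n$th coordinate $\e$ and all other coordinates $1$. Then ${\downarrow}p_\e\in\U$, so $y\le h(p_\e)$. Since $p_\e\to d_{n+1}$ as $\e\to0$, we get $y\le h(d_{n+1})$. Hence
$$y=y\,h(d_{n+1})\in\overline{h({\downarrow}d_{n+1})}.$$
Let $t\in{\downarrow}d_{n+1}$ and $k=\nu(t)>n$. As $\e\to0$, the points $(1,\dots,1,\e,t_k,t_{k+1},\dots)$, with $\e$ in position $k-1$, converge to $t$. They belong to the set
$$U_n=\{s\in X:\nu(s)=0\mbox{ and }s_j=1\mbox{ for all }j<n\}.$$
Thus $y\in\overline{h(U_n)}$ for infinitely many $n$. Every neighborhood of $d_0$ contains $U_n$ for all large $n$. So $y$ lies in every closed neighborhood of $h(d_0)$, and therefore $y=h(d_0)$.
\end{proof}

\begin{example}\label{ex:GR}
There exists a second countable Lawson semilattice $X$ that is not $\eTS$-closed, although
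\begin{enumerate}
\item every non-empty down-directed set $D\subset X$ has $\inf D\in\bar D$;
\item every non-empty up-directed set $D\subset X$ has $\sup D\in\overline{{\downarrow}D}$.
\end{enumerate}
In particular, $X$ satisfies \textup{(GR)}.
\end{example}

\begin{proof}
Let $K=\{0,1,2\}^\w$ carry the product topology and the coordinatewise minimum, and let $\mathbf 2$ be its largest element. Let $I\subset K$ be the open ideal of sequences having a zero coordinate. Let $M$ be the subsemilattice of sequences in $\{1,2\}^\w$ with finitely many ones. For $x\in M$ the set ${\uparrow}x$ is finite and lies in $M$.

Consider the subsemilattice $Y=(K\times\{0\})\cup(M\times\{1\})$ of $K\times\{0,1\}$ and the projection $\pi:Y\to K$. Give $Y$ the smallest topology in which $\pi$ is continuous and the disjoint subsemilattices
$$O_0=(M\cup I)\times\{0\}\quad\mbox{and}\quad O_1=M\times\{1\}$$
are open. This topology is Hausdorff and has a countable base of subsemilattices.

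We check that the multiplication is continuous. We have $ss'\in O_1$ exactly when $s,s'\in O_1$. We have $ss'\in O_0$ exactly when one factor lies in $\pi^{-1}(I)$, or one factor lies in $O_0$ and the other in $O_0\cup O_1$. These are open conditions.

Put $X=Y\setminus\{(\mathbf 2,1)\}$. This is a subsemilattice, because the removed point is the largest one. It is dense in $Y$, because $\mathbf 2$ is not isolated in $M$. So $X$ is not $\eTS$-closed.
\smallskip

1. Let $D$ be down-directed and let $x=\inf\pi(D)$ in $K$. If $x\in M$, then $D$ is finite and has a smallest element. Otherwise $\inf D=(x,0)$. Regard $D$ as a decreasing net. Its projection converges to $x$. If $x\in I$, the net is eventually in $O_0$. If $x\notin I$, then $(x,0)\notin O_0\cup O_1$. In both cases the net converges to $(x,0)$.
\smallskip

2. Let $D$ be up-directed. If $\pi(D)$ meets $M$, then $D$ has a largest element. Otherwise $D\subset K\times\{0\}$ and $\sup D=(x,0)$, where $x=\sup\pi(D)$. The points $((x_0,\dots,x_n,0,0,\dots),0)$ belong to $O_0\cap{\downarrow}D$ and converge to $(x,0)$.
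\end{proof}

The semilattice of Example~\ref{ex:zero} is not regular, which suggests the following question.

\begin{problem}
Does every metrizable $\hTS$-closed topological semilattice have a smallest element?
\end{problem}

\end{document}
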